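\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}

\newcommand{\sigmaa}{\sigma_{\mathrm{a}}}
\newcommand{\sigmac}{\sigma_{\mathrm{c}}}
\newcommand{\sigmam}{\sigma_{\mathrm{m}}}

\begin{document}
\title[Mean values in $\mathscr{H}^2$ via three lines]{Mean values in the Hardy space of Dirichlet series via the three lines theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brevig and Kouroupis determined how the order and the abscissa of convergence of a Dirichlet series with square-summable coefficients govern the half-plane in which its mean value formula holds. We give short proofs of their three theorems. The mean value theorem follows, with a power-saving error term, from one application of the three lines theorem. The counterexample to McCarthy's problem is built from telescoping sums and needs no estimate for exponential sums.
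\end{abstract}


\maketitle

\section{Introduction}
The Hardy space $\mathscr{H}^2$ consists of the Dirichlet series $f(s)=\sum_{n\geq1}a_nn^{-s}$ for which $\|f\|^2=\sum_{n\geq1}|a_n|^2$ is finite. We write $s=\sigma+it$ and $\mathbb{C}_\kappa=\{s:\sigma>\kappa\}$, and we use $\sigmac(f)$ and $\sigmaa(f)$ for the abscissae of convergence and absolute convergence. The Cauchy--Schwarz inequality gives $\sigmaa(f)\leq\frac12$ for $f$ in $\mathscr{H}^2$, so termwise integration shows that
\begin{equation}\label{eq:mvf}
\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|f(\sigma+it)|^2\,dt=\sum_{n=1}^\infty|a_n|^2n^{-2\sigma}
\end{equation}
when $\sigma>\frac12$. The right-hand side is finite for every $\sigma\geq0$. Brevig and Kouroupis~\cite{BK} asked how far to the left \eqref{eq:mvf} persists when $f$ can be continued analytically, and they answered with three theorems. The purpose of this note is to prove these theorems more simply.

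We use the terminology of \cite{BK}. An analytic function $f$ has \emph{finite order} in $\mathbb{C}_\kappa$ if it is bounded by a power of $2+|t|$ in each $\mathbb{C}_{\kappa+\varepsilon}$. For such functions one sets
\[\mu_f(\sigma)=\limsup_{|t|\to\infty}\frac{\log|f(\sigma+it)|}{\log|t|}.\]
Lindel\"of's function $\mu_f$ is convex and continuous. For a nonzero Dirichlet series it vanishes to the right of $\sigmaa(f)$ and is at most $1$ to the right of $\sigmac(f)$ (see \cite[Chapter~IX]{Titchmarsh}). The abscissa $\sigmam(f)$ is the infimum of the $\kappa$ for which $f$ extends to a function of finite order in $\mathbb{C}_\kappa$ satisfying \eqref{eq:mvf}, with finite sides, for all $\sigma>\kappa$.

The positive result of \cite{BK} is the first assertion below \cite[Theorem~1]{BK}. The error term is a by-product of our proof.

\begin{theorem}\label{thm:mean}
Let $\beta>0$. Suppose that $f$ in $\mathscr{H}^2$ extends to an analytic function of finite order in $\mathbb{C}_0$ with $\mu_f(\sigma)\leq\beta$ for all $\sigma>0$. Then
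\[\sigmam(f)\leq\frac{\beta}{1+2\beta}.\]
More precisely, if $0<\sigma\leq\frac12$ and $\delta>0$ are fixed, then as $T\to\infty$,
\begin{equation}\label{eq:rate}
\frac1{2T}\int_{-T}^T|f(\sigma+it)|^2\,dt=\sum_{n=1}^\infty|a_n|^2n^{-2\sigma}+O\big(T^{2\beta-2(1+2\beta)\sigma+\delta}\big).
\end{equation}
\end{theorem}

The proof in \cite{BK} approximates $f$ by a smoothed series. The approximation is controlled by the Cahen--Mellin formula, a contour shift, and Stirling's formula, and the mean square of the smoothed series by the Montgomery--Vaughan inequality. We do not approximate $f$. We observe instead that \emph{the error term in \eqref{eq:rate} is an analytic function of $\sigma$}. It is $O(T^{-1})$ just to the right of $\frac12$ and essentially $O(T^{2\beta})$ just to the right of $0$, so \eqref{eq:rate} follows from the three lines theorem. Convexity theorems for the mean values themselves are classical (see Hardy, Ingham, and P\'olya~\cite{HIP}). The gain here comes from subtracting the main term before interpolating.

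Titchmarsh~\cite[\S9.55]{Titchmarsh} showed that $\sigmac(f)\leq\sigmam(f)$. Hence Theorem~\ref{thm:mean} contains a convergence criterion of Landau--Schnee type, and the next result \cite[Theorem~4]{BK} shows that both the theorem and the criterion are sharp.

\begin{theorem}\label{thm:sharp}
For each $\beta>0$, some $f$ in $\mathscr{H}^2$ extends to an entire function and satisfies
\[\sigmac(f)=\sigmaa(f)=\frac{\beta}{1+2\beta}\qquad\text{and}\qquad\mu_f(\sigma)=\beta-(1+2\beta)\sigma\]
for all $\sigma\leq\frac{\beta}{1+2\beta}$.
\end{theorem}

For this theorem we keep the finite difference blocks of \cite{BK}, which come from Bohr~\cite{Bohr1949}, and we only shorten the verification. We also obtain the lower bound for $\mu_f$ by evaluating each block at one point, whereas \cite{BK} deduces it from Theorem~\ref{thm:mean} and Titchmarsh's inequality.

McCarthy asked whether $\sigmac(f)\leq0$ forces $\sigmam(f)\leq0$ for $f$ in $\mathscr{H}^2$ (see \cite[Section~1]{BK}). The third result \cite[Theorem~6]{BK} shows that it does not.

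\begin{theorem}\label{thm:theta}
For each $-\frac12<\theta<\frac12$, some $g$ in $\mathscr{H}^2$ satisfies
\[\sigmac(g)=\theta,\qquad\sigmaa(g)=\frac12,\qquad\text{and}\qquad\mu_g(\sigma)=\frac{1-2\sigma}{1-2\theta}\]
for all $\theta<\sigma\leq\frac12$.
\end{theorem}

Indeed, $\mu_g\leq\frac12$ to the right of $\sigmam(g)$ by \cite[\S9.55]{Titchmarsh}, so the choice $\theta=0$ gives $\sigmam(g)\geq\frac14$.

The example in \cite{BK} consists of vertically translated dyadic blocks. Its convergence and the interaction between its blocks are handled by an estimate for exponential sums of van der Corput type. We prescribe the partial sums of the blocks rather than their coefficients, so the cancellation is exact and no such estimate is needed. The idea of taking partial sums of the form $n^{iT}$ on widely separated blocks is not ours. To the best of our recollection, it appears in the example with $\mu_f(\sigma)=1-\sigma$ in Bohr's dissertation~\cite{Bohr1910}. We adapt it to $\mathscr{H}^2$ by tying the height $T$ to the position $N$ of the block through $T=N^{\frac12-\theta}$.

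\subsection*{Organization}
Sections~\ref{sec:mean}, \ref{sec:sharp}, and \ref{sec:theta} each contain the proof of one theorem. The proofs are independent, except that the two examples share Lemma~\ref{lem:glue}. We write $A\ll B$ or $B\gg A$ for $A=O(B)$, and $A\asymp B$ for $A\ll B\ll A$.

\section{Proof of Theorem~\ref{thm:mean}}\label{sec:mean}
Our only tool is the three lines theorem (see \cite[Theorem~12.8]{Rudin}).

\begin{lemma}\label{lem:three}
Let $F$ be analytic and bounded on the strip $x_0\leq\mre z\leq x_1$. If $|F|\leq M_j$ on the line $\mre z=x_j$ for $j=0,1$, then
\[|F((1-\lambda)x_0+\lambda x_1)|\leq M_0^{1-\lambda}M_1^\lambda\qquad\text{for }0<\lambda<1.\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
For $T\geq1$, the function
\[E_T(z)=\frac1{2T}\int_{-T}^Tf(z+it)\,\overline{f(\overline z+it)}\,dt-\sum_{n=1}^\infty|a_n|^2n^{-2z}\]
is analytic in $\mathbb{C}_0$, and $E_T(\sigma)$ is the error term in \eqref{eq:rate}. Fix $0<\varepsilon<\sigma\leq\frac12$. The implied constants below do not depend on $T$ or $z$.

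On the line $z=\varepsilon+iy$, the hypothesis $\mu_f(\varepsilon)\leq\beta$ gives
\begin{equation}\label{eq:left}
|E_T(z)|\ll(T+|y|)^{2\beta+\varepsilon}\leq T^{2\beta+\varepsilon}(1+|y|)^{2\beta+\varepsilon}.
\end{equation}

On the line $\mre z=\frac12+\varepsilon$, we multiply the two absolutely convergent series and integrate termwise. The diagonal cancels, which leaves
\[E_T(z)=\sum_{m\neq n}\frac{a_m\overline{a_n}}{(mn)^z}\,\frac{\sin(T\log(m/n))}{T\log(m/n)}.\]
If $m=n+h$ with $h\geq1$, then $1/\log(m/n)\leq1+n/h$ and $(mn)^{\frac12+\varepsilon}\geq nh^\varepsilon$. Therefore
\begin{equation}\label{eq:right}
|E_T(z)|\leq\frac2T\Bigg(\bigg(\sum_{n=1}^\infty\frac{|a_n|}{n^{\frac12+\varepsilon}}\bigg)^2+\sum_{h=1}^\infty\frac1{h^{1+\varepsilon}}\sum_{n=1}^\infty|a_{n+h}a_n|\Bigg)\ll\frac{\|f\|^2}T
\end{equation}
by the Cauchy--Schwarz inequality.

Since $f$ has finite order, $e^{z^2}E_T(z)$ is bounded between these two lines for each $T$. The Gaussian also absorbs the power of $1+|y|$ in \eqref{eq:left}. From \eqref{eq:left}, \eqref{eq:right}, and Lemma~\ref{lem:three} with $\lambda=2(\sigma-\varepsilon)$, we get
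\[|E_T(\sigma)|\ll T^{(2\beta+\varepsilon)(1-\lambda)-\lambda}.\]
As $\varepsilon\to0^+$, the exponent tends to $2\beta-2(1+2\beta)\sigma$, which proves \eqref{eq:rate}. This limit is negative when $\sigma>\frac\beta{1+2\beta}$, and \eqref{eq:mvf} is already known for $\sigma>\frac12$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}
From now on, $N_k=2^{2^k}$. Both examples are sums of Dirichlet polynomials, the $k$th of which reaches its full size only near a height $T_k$. The following gliding hump lemma gives the order of such a sum. The device is a standard one; compare the lacunary sums of Kahane~\cite{Kahane}, described in \cite[Section~4]{Furmaniak}.

\begin{lemma}\label{lem:glue}
Fix a real $\sigma$ and $0<\ell<r$, and let $T_k\asymp N_k^\gamma$ for some $\gamma>0$. Let $P_k$ be Dirichlet polynomials such that
\[|P_k(\sigma+it)|\ll T_k^\ell\min(1,|t|/T_k)^r\qquad\text{and}\qquad|P_k(\sigma+iT_k)|\gg T_k^\ell,\]
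uniformly for large $k$ and $|t|\geq1$. Then $f=\sum_kk^{-2}P_k$ has $\mu_f(\sigma)=\ell$.
\end{lemma}

\begin{proof}
Each $P_k$ is bounded on the line, so we may omit finitely many terms. Since $\min(1,x)^r\leq x^\ell$, we have $|f(\sigma+it)|\ll|t|^\ell$ for $|t|\geq1$. Moreover, $T_j\ll T_k^{1/2}$ for $j<k$ and $T_j\gg T_k^2$ for $j>k$, so
\[f(\sigma+iT_k)=k^{-2}P_k(\sigma+iT_k)+O\big(T_k^{\ell/2}+T_k^{2\ell-r}\big).\]
Both exponents in the error term are less than $\ell$, while $k^2=T_k^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $b=\frac\beta{1+2\beta}$ and $\ell=\ell(\sigma)=\beta-(1+2\beta)\sigma$. Suppressing the index $k$, we set
\[N=N_k,\qquad d=\lceil N^{2b}\rceil,\qquad T=\pi N/d.\]
Then $T\asymp N^{1/(1+2\beta)}$ and $\sqrt d\,N^{-\sigma}\asymp T^\ell$. We consider only $k\geq k_0$, with $k_0$ so large that $(k+1)d\leq N$ for all such $k$. Let $f=\sum_{k\geq k_0}k^{-2}P_k$, where
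\[P_k(s)=\frac1{2^k\sqrt d}\sum_{h=0}^{d-1}\sum_{j=0}^k(-1)^j\binom kj(N+jd+h)^{-s}.\]

The integers $N+jd+h$ are distinct and lie in $[N,2N)$. The moduli of the coefficients of $P_k$ are at most $1/\sqrt d$ and have sum $\sqrt d$. Hence $\|P_k\|\leq1$, so that $f$ is in $\mathscr{H}^2$, and $\sigmaa(f)\leq b$. At a real point $\sigma<b$, the first $d$ terms of $k^{-2}P_k$ have sum $\gg k^{-2}2^{-k}N^{b-\sigma}$, which is unbounded. Thus $\sigmac(f)=\sigmaa(f)=b$.

The operator $\nabla\varphi(x)=\frac12(\varphi(x)-\varphi(x+d))$ commutes with differentiation, and $|\nabla\varphi(x)|$ is bounded both by $\max|\varphi|$ and by $d\max|\varphi'|$, with the maxima taken over $[x,x+d]$. For $\varphi(x)=x^{-s}$ we have $P_k(s)=d^{-1/2}\sum_h\nabla^k\varphi(N+h)$. Fix an integer $r\geq0$. For $k\geq r$, we use the first bound $k-r$ times and the second $r$ times to get
\begin{equation}\label{eq:Pupper}
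|P_k(s)|\leq d^{\frac12+r}\max_{[N,2N]}|\varphi^{(r)}|\ll T^{\ell-r}(1+|t|)^r,
\end{equation}
uniformly in any vertical strip. Choosing $r$ larger than all values of $\ell$ in the strip, we see that $f$ is entire and has finite order in every $\mathbb{C}_\kappa$.

Now fix $\sigma<b$. For $0\leq u\leq(k+1)d$, Taylor's formula for $\log(1+u/N)$ gives
\[(1+u/N)^{-\sigma-iT}=e^{-i\pi u/d}+O(k^2d/N).\]
When $u=jd+h$, the factor $e^{-i\pi j}$ cancels the sign $(-1)^j$. Hence
\[|P_k(\sigma+iT)|=\frac{N^{-\sigma}}{\sqrt d}\bigg|\sum_{h=0}^{d-1}e^{-i\pi h/d}+o(d)\bigg|\gg T^\ell\]
for large $k$, because the geometric sum has modulus $2/|1-e^{-i\pi/d}|\geq2d/\pi$. By this and \eqref{eq:Pupper}, used with $r=0$ and with some $r>\ell$, Lemma~\ref{lem:glue} gives $\mu_f(\sigma)=\ell$. The case $\sigma=b$ follows by continuity.
\end{proof}

\section{Proof of Theorem~\ref{thm:theta}}\label{sec:theta}
We apply Lemma~\ref{lem:glue} with $r=1$ to blocks that telescope at $s=\theta$.

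\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Write $N=N_k$ and $T=N^{\frac12-\theta}$. Let $g=\sum_{k\geq1}k^{-2}Q_k$, where
\[Q_k(s)=\sum_{N<n\leq2N}\big(n^{iT}-(n-1)^{iT}\big)\,n^{\theta-s}.\]
In this range, the angles $\phi_n=T\log\frac n{n-1}$ satisfy
\[\frac T{2N}\leq\phi_n\leq\frac TN\leq1.\]
The coefficients of $Q_k$ thus have modulus at most $\phi_nn^\theta\ll N^{-\frac12}$, so $\|Q_k\|\ll1$ and $g$ is in $\mathscr{H}^2$. At $s=\theta$, each partial sum of $Q_k$ telescopes and has modulus at most $2$. Hence $g$ converges at this point, and $\sigmac(g)\leq\theta$.

Fix $\theta<\sigma<\frac12$ and put $\ell=\frac{1-2\sigma}{1-2\theta}$, so that $0<\ell<1$ and $T^\ell=TN^{\theta-\sigma}$. The triangle inequality and summation by parts give, respectively,
\[|Q_k(s)|\leq T^\ell\qquad\text{and}\qquad|Q_k(s)|\leq(2+|s-\theta|)N^{\theta-\sigma}\ll T^\ell\,\frac{|t|}T\]
for $|t|\geq1$. At height $T$, all terms have positive imaginary part, and
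\[\mim Q_k(\sigma+iT)=\sum_{N<n\leq2N}n^{\theta-\sigma}\sin\phi_n\gg TN^{\theta-\sigma}=T^\ell.\]
Lemma~\ref{lem:glue} now yields $\mu_g(\sigma)=\frac{1-2\sigma}{1-2\theta}$, and continuity extends this to $\sigma=\frac12$.

Since $\mu_g$ is positive on $(\theta,\frac12)$, we must have $\sigmaa(g)=\frac12$. Finally, if $\sigmac(g)<\theta$, then convexity would give $\mu_g(\sigma)\geq\frac{1-2\sigma}{1-2\theta}>1$ for $\sigmac(g)<\sigma<\theta$. This is impossible in the half-plane of convergence, so $\sigmac(g)=\theta$.
\end{proof}

\end{document}
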